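\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\ind}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\SLE}{SLE}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title{SLE with complex parameter: Homotopy classes and analytic continuation}
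\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chordal $\SLE_\kappa$, $0<\kappa<8$, induces a probability measure on the homotopy classes of paths in a half-plane with finitely many punctures. We prove that this measure extends holomorphically in $\kappa$, in total variation norm, to the region $|\kappa|<8$, $\Re(\kappa+64/\kappa)>16$, whatever the number of punctures. The extensions are consistent and solve the null vector equation, so that they define $\SLE$ with a complex parameter. The region contains parameters for all central charges in $(1,17/5)$, and those attached to the $Q$-state Potts model for all $Q>4$. On the real axis, all these laws are analytic across the transition at $\kappa=4$. The proof rests on an $L^p$ inequality for the generator with respect to hyperbolic volume.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}
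\section{Introduction}

Schramm's curves $\SLE_\kappa$ (\cite{Sch00}) are indexed by the diffusivity $\kappa>0$ of a Brownian motion, and correspond to conformal field theories of central charge
$$\cc=13-\frac{3\kappa}2-\frac{24}\kappa\leq 1.$$
Exact formulas for $\SLE$ are typically analytic in $\kappa$, but the definition gives no reason for this. The laws for distinct values of $\kappa$ are mutually singular, and the curve ceases to be simple at $\kappa=4$ (\cite{RS}). The general results on the dependence in $\kappa$ are continuity statements, in law on $[0,8)$ (\cite{KS}) or pathwise in a smaller range (\cite{JRW,FTY}).

There are several reasons to ask for a version of $\SLE$ with complex $\kappa$. Central charges in $(1,25)$ correspond to the circle $|\kappa|=4$. The relation $\sqrt Q=-2\cos(4\pi/\kappa)$ for the Potts model has only nonreal solutions when $Q>4$. Gorbenko, Rychkov and Zan (\cite{GRZ}) proposed that these describe complex fixed points, whose observables are obtained by analytic continuation from $Q\leq 4$; see \cite{HTMS} for the $O(n)$ model with $n>2$, and \cite{JW} for a recent formulation of the conjecture. Analyticity in $\cc$ is also expected in the conformal bootstrap of loop models (\cite{NR}). In probability, the problem of complex $\kappa$ was taken up by Rohde and Schramm in unpublished work, and then by Gwynne and Pfeffer (\cite{GP}), who drive the Loewner equation with a complex Brownian motion. They obtain probability measures on hulls, which are not expected to be generated by curves. This is not a continuation of $\SLE$, as a nonconstant holomorphic function of $\kappa$ cannot take its values in $[0,1]$.

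A continuation can be read off when an explicit formula is at hand. This is the case for the probability of passing on a given side of one point (\cite{Sch01}), and for partition functions with boundary points only, which are Coulomb gas integrals (\cite{KP}). For several interior points, there are formulas at $\kappa=8/3$ (\cite{SC,BJV,Ale}). For conformal loop ensembles, conformal block expansions of certain two-point and four-point functions were obtained recently (\cite{JSW,WZ}). As far as we know, it has remained open whether the probability that $\SLE_\kappa$ passes to the left of $N$ given points is analytic in $\kappa$, even on the real axis.

We construct the continuation for all topological observables of the chordal curve. Let $z$ be a finite collection of points in the upper half-plane, and let $P_\kappa(z)$ be the law of the homotopy class of $\SLE_\kappa$ in the complement of $z$. The main result (Theorem \ref{main}) is that $\kappa\mapsto P_\kappa(z)$ extends from $(0,8)$ to a holomorphic map, with values in finite complex measures, on the region
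$$\Omega=\Big\{\kappa\in\C\setminus\{0\}:\ |\kappa|<8,\ \Re\Big(\kappa+\frac{64}\kappa\Big)>16\Big\}.$$
The region does not depend on the number of points. This is what allows one to assemble the $P_\kappa(z)$, for a fixed complex $\kappa$, into a single object: a conformally invariant, finitely additive complex measure which satisfies the null vector equation. The region contains an arc of the circle $|\kappa|=4$, on which $\cc$ takes every value in $[1,17/5)$, and a pair of conjugate Potts parameters for each $Q>4$. We do not reach the whole half-plane $\Re\kappa>0$ suggested by conformal field theory, and we make no claim on lattice models.

The proof works with the generator $\frac\kappa2D^2+Y$, where $D$ translates the punctures and $Y$ moves them along the Loewner flow. For complex $\kappa$ there is no maximum principle, and we use instead an energy estimate in $L^p$, of the kind known for elliptic operators with complex coefficients (\cite{CM,CD}). Although the operator diffuses in only one of $2N$ directions, it is coercive with respect to hyperbolic volume, because the Loewner flow expands this volume. The resulting condition on $\kappa$ does not involve $N$. The function $P_\kappa$ is not in $L^p$. We subtract from it an approximate solution, built by inclusion--exclusion from the laws with fewer punctures, and solve for the remainder. Summability over homotopy classes and smoothness are then carried from real to complex $\kappa$ by harmonic measure.

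Section 1 introduces the observables and the probabilistic estimates that are needed. The $L^p$ inequality is the subject of Section 2, and the inclusion--exclusion that of Section 3. The continuation is constructed in Section 4. Section 5 defines and characterizes complex $\SLE$, and gives consequences for real $\kappa$.

\section{Topological observables}

Throughout this section $\kappa$ is real, except in the example of Section 1.2.

\subsection{Homotopy classes}

Let $\H$ be the upper half-plane and $\overline\H=\H\cup\R\cup\{\infty\}$, a closed disk. For a finite set $S$, let $X_S$ be the set of $z=(z_j)_{j\in S}\in\H^S$ with distinct entries $z_j=x_j+iy_j$. Let $\Pi(z)$ be the countable set of homotopy classes, with fixed endpoints, of paths from $0$ to $\infty$ in $\overline\H\setminus\{z_j:j\in S\}$.

A {\em box} is a product $V=\prod_jB_j$ of open disks whose closures are disjoint and contained in $\H$. For $z\in V$, the set $\Pi(z)$ is canonically identified with the set $\Pi_V$ of classes of paths avoiding the disks. This makes
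$$\tilde X_S=\{(z,\alpha):z\in X_S,\ \alpha\in\Pi(z)\}$$
a covering space of $X_S$, on which dilations act. We regard a function $u$ on $\tilde X_S$ as assigning to each $z$ a function $u(z)$ on $\Pi(z)$. For $T\subset S$, forgetting the punctures outside $T$ gives a map $\pi_T:\Pi(z)\to\Pi(z_T)$. Maps between these sets act on summable functions by push-forward. A family $(u^T)_{T\subset S}$, with $u^T(z_T)\in\ell^1(\Pi(z_T))$, is {\em consistent} if $\pi_Tu^S(z)=u^T(z_T)$ for all $T$ and $z$.

Consider the real vector fields and the operator
$$D=\sum_j\partial_{x_j},\qquad Y=\sum_j\Big(\frac2{z_j}\partial_{z_j}+\frac2{\bar z_j}\partial_{\bar z_j}\Big),\qquad A_\kappa=\frac\kappa2D^2+Y,$$
which lift to $\tilde X_S$.

Let $\gamma$ be the trace of chordal $\SLE_\kappa$, $0<\kappa<8$, defined by the Loewner equation $\partial_tg_t=2/(g_t-W_t)$ with $W=\sqrt\kappa B$. By \cite{RS}, $\gamma$ is a continuous path from $0$ to $\infty$ in $\overline\H$, which a.s. misses any given point other than $0,\infty$. For $\kappa\leq4$ it is simple and lies in $\H$ apart from its endpoints. Set
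$$P^S_\kappa(z,\alpha)=\P(\gamma\in\alpha).$$
This family is consistent and dilation invariant, and $P^\varnothing_\kappa=1$.

\begin{Lem}\label{pde}
For $0<\kappa<8$, every distributional solution of $A_\kappa u=0$ is smooth, and $A_\kappa P^S_\kappa=0$. If $K$ is a compact subset of a box $V$ and $m\geq 0$, there is $C$ such that
$$\|P^S_\kappa(\cdot,\alpha)\|_{C^m(K)}\leq C\sup_VP^S_\kappa(\cdot,\alpha)\qquad\text{for all }\alpha\in\Pi_V.$$
\end{Lem}

\begin{proof}
The argument is standard (see \cite{Dub,KV}). The field $D$ and the brackets $({\rm ad}\,D)^nY$, $n\geq 0$, are nonzero multiples of the fields $\sum_j(z_j^{-n}\partial_{z_j}+\bar z_j^{-n}\partial_{\bar z_j})$, $n\geq0$. These span the tangent space, since the numbers $1/z_j,1/\bar z_j$ are distinct. Hence $A_\kappa$ is hypoelliptic (\cite{Hor}).

The function $P^S_\kappa$ is continuous because $\gamma$ a.s. misses the punctures. Let $Z_t=(g_t(z_j)-W_t)_j$, a diffusion with generator $A_\kappa$, stopped on leaving a box $V\ni z$. The maps $f_t=(g_t-W_t)^{-1}$ extend to $\overline\H$, jointly continuously in both variables, since the Loewner chain is generated by a curve. Consider the map which sends a path $\beta$ to $\gamma_{[0,t]}$ followed by $f_t\circ\beta$. It induces a map $\Pi_V=\Pi(Z_t)\to\Pi(z)=\Pi_V$ which is locally constant in $t$, hence is the identity. By the Markov property, $P^S_\kappa(Z_t,\alpha)$ is a martingale. So $P^S_\kappa$ is a distributional solution.

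The last assertion is the closed graph theorem, applied to the Banach space of bounded solutions on $V$.
\end{proof}

\subsection{One puncture}

The case of a single point indicates which norms to use. By Schramm's formula (\cite{Sch01}), the probability that $e^{i\theta}$ lies to the left of $\gamma$ is
$$\frac{\int_0^\theta(\sin s)^{8/\kappa-2}ds}{\int_0^\pi(\sin s)^{8/\kappa-2}ds}.$$
The integrals converge for $\Re(8/\kappa)>1$, and the ratio behaves like $\theta^{8/\kappa-1}$ near $0$. Hyperbolic area induces the measure $d\theta/\sin^2\theta$ on $\H$ modulo dilations. The ratio is not in $L^p$ for this measure, but its difference with $\ind_{\theta>\pi/2}$ is, as soon as $\Re(8/\kappa)>1+1/p$. Thus a subtraction is needed, and $p$ has to be large when $\kappa$ is close to $8$.

\subsection{Complexity of the class}

The next estimate is only used for $\kappa\in[1,2]$.

\begin{Lem}\label{tail}
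Let $V$ be a box. There is a function $\alpha\mapsto|\alpha|\in\{0,1,\dots,\infty\}$ on $\Pi_V$ with the following properties.
\begin{enumerate}
\item The number of classes with $|\alpha|\leq n$ grows at most polynomially in $n$.
\item For $0<\kappa\leq4$ and $m\geq1$, there is $C$ such that $\sup_VP^S_\kappa(\cdot,\alpha)\leq C(1+|\alpha|)^{-m}$ for all $\alpha$.
\end{enumerate}
\end{Lem}

\begin{proof}
Identify $\overline\H$ conformally with the closed unit disk. Choose smooth crosscuts $e_j$ which cut off disjoint closed disks, the $j$-th containing $\overline B_j$ in its interior, and none containing $0$ or $\infty$. If $\alpha$ contains a simple arc lying in $\H$ apart from its endpoints, let $|\alpha|$ be the least number of transversal crossings of $\bigcup e_j$ by a path in $\alpha$. Otherwise set $|\alpha|=\infty$.

1. If $|\alpha|\leq n$, the minimum is attained by a simple arc which forms no bigon with the $e_j$ (\cite{FM}, Section 1.2). In the $j$-th disk, its pieces are nested around the puncture. In the remaining region, they are disjoint chords, each joining two distinct elements of the list $0,\infty,(e_j)$. The number of chords joining each pair determines the arc up to isotopy. So there are at most $(n+2)^{(|S|+2)^2}$ such classes.

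2. Thicken the $e_j$ to disjoint closed strips avoiding $0,\infty$ and the $\overline B_j$. Let $\delta>0$ be smaller than the distance between the two long sides of any strip. Cut $\gamma$ at the successive times when it has moved by $\delta/2$ from its position at the previous cut, and let $n(\gamma)$ be the number of pieces. Each crossing of a strip contains a cut in its interior, so there are at most $n(\gamma)$ crossings. The strips are simply connected and contain no puncture. Hence, for every $z\in V$, the path $\gamma$ is homotopic to one that meets $\bigcup e_j$ once per crossing of a strip. Therefore $P^S_\kappa(z,\alpha)\leq\P(n(\gamma)\geq|\alpha|)$, and it remains to see that $n(\gamma)$ has finite moments of all orders.

We use the fact that $\SLE_\kappa$ satisfies the hypothesis of Aizenman and Burchard \cite{AB}; see \cite{KS}, proof of Theorem 1.10 and Proposition 3.5. Namely, there are constants $C_l$ and $\beta_l\to\infty$ such that the probability that $\gamma$ makes $l$ separate crossings of a given annulus with radii $\varrho<\varrho'$ is at most $C_l(\varrho/\varrho')^{\beta_l}$. Fix $l$. For $n$ large, cover the unit disk by at most $n/l$ disks of radius $\varrho=O(n^{-1/2})$. If $n(\gamma)>n$, one of these disks contains the starting points of $l$ complete pieces, and each of them crosses the concentric annulus with radii $\varrho,\delta/4$. Thus $\P(n(\gamma)>n)=O(n^{1-\beta_l/2})$, and $l$ is arbitrary.
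\end{proof}

\section{Hyperbolic volume and coercivity}

We now let $\kappa=\kappa_1+i\kappa_2$ be complex, and study $A_\kappa$ on dilation invariant functions. In this section $1\leq|S|\leq N$.

\subsection{Vector fields and measures}

Equip $\tilde X_S$ with the hyperbolic volume $\prod_jy_j^{-2}dx_jdy_j$. For the associated divergence, a direct computation gives
\begin{equation}\label{div}
\dv D=0,\qquad \dv Y=\sum_j\frac{8y_j^2}{|z_j|^4},\qquad Y|z_j|^2+\frac{8y_j^2}{|z_j|^2}=4 .
\end{equation}
Let $M_S$ be the quotient of $\tilde X_S$ by dilations, and $\nu$ the quotient of the volume by the Haar measure $d\lambda/\lambda$. A dilation invariant vector field descends to $M_S$ and keeps the same divergence.

Let $k$ be a large integer. We define a smooth substitute $r$ for $\min_j|z_j|$ by $r^{-2k}=\sum_j|z_j|^{-2k}$, and set
$$t=Dr,\qquad\cD=rD,\qquad\cY=r^2Y,\qquad L_\kappa=r^2A_\kappa=\frac\kappa2(\cD^2-t\cD)+\cY .$$
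These are all dilation invariant, and $\dv\cD=t$.

\begin{Lem}\label{r}
We have $r\leq\min_j|z_j|$, $|t|\leq1$, $D(rt)\leq1$ and $\dv\cY\geq4N^{-1/k}$.
\end{Lem}

\begin{proof}
Put $s_j=|z_j|^2$ and $s=r^2$. Then $s$ is a concave function of $(s_j)$, with partial derivatives $a_j=(s/s_j)^{k+1}$. Since $\sum_j(s/s_j)^k=1$, we have $s\leq s_j$, $\sum a_js_j=s$ and $N^{-1/k}\leq\sum a_j\leq1$. The Cauchy--Schwarz inequality gives $|rt|=|\sum a_jx_j|\leq r$. Concavity gives $2D(rt)=D^2s\leq\sum a_jD^2s_j\leq2$. Finally, $s\geq a_js_j$ and \eqref{div} give
$$\dv(sY)=\sum_j\Big(a_jYs_j+s\frac{8y_j^2}{s_j^2}\Big)\geq\sum_ja_j\Big(Ys_j+\frac{8y_j^2}{s_j}\Big)=4\sum_ja_j.\qedhere$$
\end{proof}

We also record that
\begin{equation}\label{logs}
\begin{aligned}
D\log z_j&=1/z_j,& D\log y_j&=0,& D\log(z_j-z_l)&=0,\\
Y\log z_j&=2/z_j^2,& Y\log y_j&=-2/|z_j|^2,& Y\log(z_j-z_l)&=-2/(z_jz_l).
\end{aligned}
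\end{equation}
Give $M_S$ the Riemannian metric $\sum|d\log(f/f')|^2$, where $f,f'$ range over the functions $z_j$, $y_j$ and $z_j-z_l$ ($j\neq l$). The functions $\log|f/f'|$ form a proper map on $X_S$ modulo dilations. So the metric is complete there, and on the covering space $M_S$. By \eqref{logs}, the fields $\cD$ and $\cY$ have bounded length.

A small weight will take care of punctures lying at very different scales. For $\eps>0$, let
$$R_S^2=\sum_{j\in S}|z_j|^2,\qquad\varpi_S=\prod_{j\in S}\frac{y_j}{R_S},\qquad d\mu=d\mu_S=\varpi_S^\eps\,d\nu .$$
By \eqref{logs}, $\cD\log\varpi_S$ and $\cY\log\varpi_S$ are bounded in terms of $N$.

\subsection{The basic inequality}

For $2\leq p<\infty$ and $b=1/p$, let
$$\Omega_p=\big\{\kappa:\ \kappa_1>0,\quad|\kappa_2|<2b|\kappa|,\quad(1+2b)^2|\kappa|^2-\kappa_1^2<32b\kappa_1\big\}.$$
This is the intersection of a sector with the interior of an ellipse, so it is convex. Its real points form the interval $(0,8/(1+b))$.

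\begin{Lem}\label{union}
The set $\Omega$ is connected, contains $(0,8)$, and is covered by the $\Omega_p$.
\end{Lem}

\begin{proof}
In polar coordinates, $\Omega$ is given by $0<|\kappa|<8$ and $\cos\arg\kappa>16|\kappa|/(|\kappa|^2+64)$. This proves the first two claims. Let $\kappa\in\Omega$ and $a=\Re(8/\kappa)=8\kappa_1/|\kappa|^2$. Then $\kappa_1+8a>16$ and $0<\kappa_1<8a$, so $a>1$.

If $a\geq2$, then $4|\kappa|^2\leq16\kappa_1$, and $\kappa\in\Omega_2$. If $a<2$, define $b$ by $1+2b=a$. The last condition defining $\Omega_p$ becomes $8a-\kappa_1<16(a-1)$, which holds. Moreover,
$$\kappa_2^2/|\kappa|^2=1-a\kappa_1/8<1-a(2-a)=4b^2.\qedhere$$
\end{proof}

Write
$$J(u)=\bar u|u|^{p-2},\qquad\cE(u)=\int\big(|u|^p+|u|^{p-2}|\cD u|^2\big)d\mu .$$

\begin{Prop}\label{coer}
Let $U$ be relatively compact in $\Omega_p$, and $N\geq1$. If $k$ is large enough and $\eps$ is small enough, there is $c_0>0$ such that
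$$-\Re\int J(u)\,L_\kappa u\,d\mu\geq c_0\,\cE(u)$$
for all $\kappa\in U$ and $1\leq|S|\leq N$. Here $u$ is any smooth function on a compact, smoothly bounded region of $M_S$ which vanishes on the boundary.
\end{Prop}

\begin{proof}
We first compute with $\nu$ in place of $\mu$. The function $J(u)$ is $C^1$, and $\cD u=0$ a.e. on $\{u=0\}$. Where $u\neq0$, write $\cD u=(\xi+i\eta)u$ with $\xi,\eta$ real, so that $\cD J(u)=((p-1)\xi-i\eta)J(u)$. Integration by parts yields
\begin{align*}
-\Re\int J(u)L_\kappa u\,d\nu&=\Re\Big(\frac\kappa2\int\cD u\,\big(\cD J(u)+2tJ(u)\big)d\nu\Big)+b\int|u|^p\dv\cY\,d\nu\\
&=\int|u|^p\Big(q(\xi,\eta)+t(\kappa_1\xi-\kappa_2\eta)+b\dv\cY\Big)d\nu,
\end{align*}
where
$$q(\xi,\eta)=\tfrac12\kappa_1\big((p-1)\xi^2+\eta^2\big)-\tfrac12(p-2)\kappa_2\,\xi\eta .$$
The form $q$ is positive definite if and only if $\kappa_1>(1-2b)|\kappa|$. This holds in $\Omega_p$, where $\kappa_1^2>(1-4b^2)|\kappa|^2$.

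Lemma \ref{r} gives an inequality of Hardy type:
\begin{equation}\label{hardy}
0=\int\dv\big(t|u|^p\cD\big)d\nu=\int|u|^p\big(D(rt)+pt\xi\big)d\nu\leq\int|u|^p(1+pt\xi)\,d\nu .
\end{equation}
Set
$$\lambda=\frac{4b^2|\kappa|^2-\kappa_2^2}{4\kappa_1}>0,\qquad\eta_0=\frac{(1+2b)\kappa_2}{2\kappa_1}.$$
Subtracting $\lambda$ times the last integral in \eqref{hardy}, we get $-\Re\int J(u)L_\kappa u\,d\nu\geq\int|u|^pH\,d\nu$, with
$$H=q(\xi,\eta)+t\big((\kappa_1-\lambda p)\xi-\kappa_2\eta\big)+4bN^{-1/k}-\lambda .$$
The constants are chosen so that $\nabla q(-b,\eta_0)=(\lambda p-\kappa_1,\kappa_2)$. Completing the square,
$$H=q(\xi+bt,\eta-\eta_0t)-t^2q(-b,\eta_0)+4bN^{-1/k}-\lambda .$$
Now $t^2\leq1$, and
$$4b-\lambda-q(-b,\eta_0)=4b-\frac{b(1+b)\kappa_1}2-\frac{(1+2b)^2\kappa_2^2}{8\kappa_1}=\frac{32b\kappa_1+\kappa_1^2-(1+2b)^2|\kappa|^2}{8\kappa_1},$$
which is positive on $\Omega_p$. So for $k$ large, $H\geq2c_0(1+\xi^2+\eta^2)$ for some $c_0>0$, uniformly in $\kappa\in U$.

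When $\nu$ is replaced by $\mu$, the integrations by parts produce additional terms involving $\eps\cD\log\varpi_S$ and $\eps\cY\log\varpi_S$. They are bounded by $C\eps|u|^p(1+|\xi|+|\eta|)$, and are absorbed when $\eps$ is small.
\end{proof}

\subsection{Existence and uniqueness in $L^p$}

From now on $U$ is open, and $k,\eps$ are as in Proposition \ref{coer}.

\begin{Lem}\label{exist}
Let $\kappa\mapsto F_\kappa,G_\kappa$ be holomorphic maps from $U$ to $C^\infty(M_S)$, locally bounded in $L^p(\mu)$. There is a holomorphic map $\kappa\mapsto v_\kappa$ from $U$ to $L^p(\mu)$ such that $L_\kappa v_\kappa=F_\kappa+\cD G_\kappa$ in the sense of distributions.
\end{Lem}

\begin{proof}
Exhaust $M_S$ by compact, smoothly bounded regions $O_n$. Let $\Delta=\dv_\mu\nabla$, and consider the Dirichlet problem
$$(L_\kappa+n^{-1}\Delta)v=F_\kappa+\cD G_\kappa\ \text{ in }O_n,\qquad v=0\ \text{ on }\partial O_n .$$
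As $\kappa_1>0$, the operator is strongly elliptic. So the problem is Fredholm of index zero, and its solutions are smooth up to the boundary. We have $-\Re\int J(v)\Delta v\,d\mu\geq0$, and $\dv_\mu\cD$ is bounded. Proposition \ref{coer}, an integration by parts and H\"older's inequality give
$$c_0\cE(v)\leq C\int\Big((|F_\kappa|+|G_\kappa|)|v|^{p-1}+|G_\kappa||v|^{p-2}|\cD v|\Big)d\mu\leq C'\big(\|F_\kappa\|_p+\|G_\kappa\|_p\big)\cE(v)^{1-1/p},$$
with constants independent of $n$. In particular the problem has a unique solution $v_{n,\kappa}$. It is holomorphic in $\kappa$, since the inverse of a holomorphic family of invertible operators is holomorphic.

Extended by zero, the $v_{n,\kappa}$ are bounded in $L^p(\mu)$, uniformly in $n$ and locally uniformly in $\kappa$. Apply Montel's theorem to their pairings with a countable dense subset of the dual space. A subsequence converges weakly for every $\kappa\in U$, and the limit is weakly holomorphic, hence holomorphic. It solves the equation because $n^{-1}\Delta v_{n,\kappa}\to0$ as distributions.
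\end{proof}

\begin{Lem}\label{liou}
Let $\kappa\in U$. If $u\in L^p(\mu)$ is smooth and $\Re(\bar uL_\kappa u)\geq0$ on $M_S$, then $u=0$.
\end{Lem}

\begin{proof}
For $f$ of class $C^1$ with compact support, put
$$B(u,f)=-\int fL_\kappa u\,d\mu=\int\Big(\frac\kappa2\cD u\,\cD f+f\,\mathcal Vu\Big)d\mu,$$
where $\mathcal V$ is the sum of $-\cY$ and a bounded multiple of $\cD$. Let $\chi$ be smooth with compact support, $0\leq\chi\leq1$ and $|\nabla\chi|\leq1$. Set $g=\chi u$. By hypothesis $\Re B(u,\chi J(g))\leq0$. On the other hand,
$$B(g,J(g))-B(u,\chi J(g))=\int\Big(\frac\kappa2\cD\chi\,\big(u\,\cD J(g)-J(g)\cD u\big)+uJ(g)\mathcal V\chi\Big)d\mu .$$
Since $\chi\cD u=\cD g-u\cD\chi$, the integrand is at most $C|\nabla\chi|(|g|^{p-2}|\cD g|^2+|u|^p)$ in modulus. Hence
$$c_0\cE(g)\leq C\|\nabla\chi\|_\infty\big(\cE(g)+\|u\|_p^p\big).$$
The metric is complete, so we can let $\chi\to1$ pointwise with $\|\nabla\chi\|_\infty\to0$. Then $\cE(g)\to0$, and $u=0$.
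\end{proof}

\section{Slits and connected parts}

This section describes the subtraction which generalizes that of Section 1.2. It depends on the choice of a direction, and we need to know how.

\subsection{Change of direction}

Let $\vt\in[\pi/3,2\pi/3]$. The {\em slit} $\sigma_j^\vt$ is the closed segment parallel to $e^{i\vt}$ which joins $z_j$ to $\R$. Let $X_S^\vt$ be the open set of configurations for which none of the $z_j$ or $z_j-z_l$ ($j\neq l$) lies on the line $\R e^{i\vt}$. Let $M_S^\vt$ be the corresponding subset of $M_S$; it has full measure.

For $z\in X_S^\vt$ the slits are disjoint and miss $0$. Recording the signed crossings of the slits identifies $\Pi(z)$ with the free group on $S$, in a locally constant way. In these coordinates $\pi_T$ deletes the letters outside $T$. The inclusion of free groups gives a right inverse of $\pi_T$,
$$\iota^\vt:\Pi(z_T)\to\Pi(z).$$
It amounts to choosing a representative which avoids the slits $\sigma_j^\vt$, $j\notin T$. The maps $\rho_j^\vt=\iota^\vt\pi_{S\setminus\{j\}}$, which delete one letter, are commuting idempotents of $\Pi(z)$.

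Given a family $(u^T)$, define its {\em connected parts} by the equivalent relations
\begin{equation}\label{conn}
\hat u^{S,\vt}=\sum_{T\subset S}(-1)^{|S\setminus T|}\iota^\vt u^T,\qquad u^S=\sum_{T\subset S}\iota^\vt\hat u^{T,\vt}.
\end{equation}
If the family is consistent, the first relation reads
\begin{equation}\label{prod}
\hat u^{S,\vt}=\prod_{j\in S}(1-\rho_j^\vt)\,u^S .
\end{equation}
Let $\cC=\{se^{i\vt}:s\geq0,\ \pi/3\leq\vt\leq2\pi/3\}$. For $T\subsetneq S$, let $\Gamma_T\subset X_S$ be the set of configurations in which every $z_j$, $j\notin T$, belongs to $\cC\cup\bigcup_{l\in T}(z_l+\cC)$.

\begin{Lem}\label{change}
If $(u^T)_{T\subset S}$ is consistent, then over $X_S^\vt\cap X_S^{\vt'}$,
$$\hat u^{S,\vt'}-\hat u^{S,\vt}=\sum_{T\subsetneq S}\ind_{\Gamma_T}\prod_{j\in S\setminus T}(1-\rho_j^{\vt'})\,\iota^\vt\hat u^{T,\vt}.$$
The operator applied to $\hat u^{T,\vt}$ has norm at most $2^{|S|}$ from $\ell^p(\Pi(z_T))$ to $\ell^p(\Pi(z))$.
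\end{Lem}

\begin{proof}
Apply $\prod_{j\in S}(1-\rho_j^{\vt'})$ to the second relation in \eqref{conn}. For $l\in T$, \eqref{prod} shows that $\pi_{T\setminus\{l\}}\hat u^{T,\vt}=0$. Since $\pi_{S\setminus\{l\}}\iota^\vt=\iota^\vt\pi_{T\setminus\{l\}}$, it follows that $\rho_l^{\vt'}\iota^\vt\hat u^{T,\vt}=0$. So the factors with $j\in T$ can be dropped. This gives the formula without the indicator functions.

Suppose that $z\notin\Gamma_T$. Then for some $j\notin T$, the triangle $\Lambda=(z_j-\cC)\cap\overline\H$ contains neither $0$ nor a point of $z_T$. The same holds for the compact set $K=\Lambda\cup\bigcup_{l\notin T}\sigma_l^\vt$, which is a union of segments parallel to $e^{i\vt}$ with one end on $\R$. Use oblique coordinates, with $e^{i\vt}$ as vertical direction. There is a continuous function $h\geq0$ with compact support in $\R\setminus\{0\}$, whose graph passes strictly above $K$ and strictly below the points of $z_T$. Pushing the region under the graph up to the graph shows that each $\alpha\in\Pi(z_T)$ has a representative which avoids $K$. This path represents $\iota^\vt\alpha$ and misses $\sigma_j^{\vt'}\subset\Lambda$. Thus $(1-\rho_j^{\vt'})\iota^\vt=0$ on $\ell^1(\Pi(z_T))$, and the term indexed by $T$ vanishes.

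Finally, expand the product. Each resulting map $\Pi(z_T)\to\Pi(z)$ has $\pi_T$ as a left inverse. It is therefore injective, and its push-forward is an isometry of $\ell^p$.
\end{proof}

\subsection{Volume estimates}

On $\Gamma_T$, the additional punctures can be integrated out. In the next lemma, $\mu_S$ denotes the measure on $X_S$ modulo dilations.

\begin{Lem}\label{vol}
\begin{enumerate}
\item If $\varnothing\neq T\subsetneq S$, there is $C$ such that $\int_{\Gamma_T}f(z_T)\,d\mu_S\leq C\int f\,d\mu_T$ for every dilation invariant $f\geq0$ on $X_T$.
\item For $\delta>0$, the set $\{z:y_j\geq\delta|z_j|\text{ for all }j\}$ has finite $\mu_S$-measure. In particular $\mu_S(\Gamma_\varnothing)<\infty$.
\end{enumerate}
\end{Lem}

\begin{proof}
We have $\varpi_S=\varpi_T(R_T/R_S)^{|T|}\prod_{j\notin T}(y_j/R_S)$, and all factors are at most $1$. Hence $\varpi_S\leq\varpi_T\min(y_j/R_T,R_T/y_j)$ for each $j\notin T$, and so
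$$\varpi_S^\eps\leq\varpi_T^\eps\prod_{j\notin T}\min\Big(\frac{y_j}{R_T},\frac{R_T}{y_j}\Big)^{\eps/N}.$$
The measure $\nu$ for $S$ is obtained from the one for $T$ by integrating each $z_j$, $j\notin T$, against hyperbolic area. On $\Gamma_T$, given $z_T$ and $y_j$, the coordinate $x_j$ ranges over a set of length at most $Cy_j$. Each $j\notin T$ thus contributes at most $C\int_0^\infty\min(y,1/y)^{\eps/N}dy/y<\infty$. This proves 1.

For 2, argue in the same way with $T$ a single point. Its argument $\theta$ ranges over a compact subset of $(0,\pi)$, which has finite measure for $d\theta/\sin^2\theta$.
\end{proof}

\section{Analytic continuation}

We first isolate the step which transports estimates from real to complex $\kappa$. The construction is then an induction on the number of punctures.

\subsection{Propagation of rapid decay}

\begin{Lem}\label{two}
Let $U\supset[1,2]$ be a convex open set. Let $(f_i)$ be a countable, locally uniformly bounded family of holomorphic functions on $U$, and let $n_i\geq1$. Suppose that $C_m(\kappa)=\sup_in_i^m|f_i(\kappa)|$ is finite for all integers $m\geq1$ and all $\kappa\in[1,2]$. Then each $C_m$ is locally bounded on $U$.
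\end{Lem}

\begin{proof}
The function $C_m$ is measurable, so it is bounded on $[1,2]$ outside a set of length $2^{-m-1}$. Hence there is a compact set $K_0\subset[1,2]$ of positive length on which every $C_m$ is bounded. Let $K\subset U$ be compact. Take a convex open set $U'$, relatively compact in $U$, and a Jordan curve in $U'$ surrounding $K\cup K_0$. The set $K_0$ is not polar, so its harmonic measure in $U'\setminus K_0$ is at least some $\omega>0$ on that curve. The two-constants theorem (\cite{Ran}, Section 4.3) gives $|f_i|\leq C'_mn_i^{-m\omega}$ on the curve. The same bound holds on $K$ by the maximum principle. Since $m$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Construction}

Fix $N\geq1$, $p\geq2$, and a convex open set $U\supset[1,2]$ which is relatively compact in $\Omega_p$. Take $k,\eps$ as in Proposition \ref{coer}. Fix also a finite set $\Theta\subset[\pi/3,2\pi/3]$ with more than $N(N+1)/2$ elements.

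\begin{Prop}\label{induct}
For $|S|\leq N$, the map $\kappa\mapsto P^S_\kappa$ extends from $U\cap\R$ to $U$ in such a way that:
\begin{enumerate}
\item for each box $V$, it is holomorphic with values in $C^\infty(V,\ell^1(\Pi_V))$;
\item for $S\neq\varnothing$ and $\vt\in\Theta$, the connected part $\hat P_\kappa^{S,\vt}$ belongs to $L^p(M_S^\vt,\mu)$, with norm locally bounded in $\kappa$.
\end{enumerate}
\end{Prop}

By the identity theorem, such an extension is dilation invariant and satisfies $A_\kappa P^S_\kappa=0$ for all $\kappa\in U$.

\begin{proof}
For $S=\varnothing$ take $P_\kappa^\varnothing=1$. Let $S\neq\varnothing$, and assume the statement for its proper subsets.

{\bf Local solutions.} For $\vt\in\Theta$ and $\kappa\in U$, define on $M_S^\vt$
$$Q^\vt_\kappa=-\sum_{T\subsetneq S}(-1)^{|S\setminus T|}\iota^\vt P^T_\kappa .$$
Locally on $\tilde X_S$, each term is either zero or a solution which depends on $z_T$ only. Hence $L_\kappa Q_\kappa^\vt=0$.

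For real $\kappa$, we have $Q_\kappa^\vt=P_\kappa^S-\hat P_\kappa^{S,\vt}$. So Lemma \ref{change} gives
\begin{equation}\label{diff}
Q_\kappa^\vt-Q_\kappa^{\vt'}=\sum_{T\subsetneq S}\ind_{\Gamma_T}\prod_{j\in S\setminus T}(1-\rho_j^{\vt'})\,\iota^\vt\hat P_\kappa^{T,\vt}.
\end{equation}
Both sides involve proper subsets only, and are holomorphic. So \eqref{diff} holds throughout $U$. By the induction hypothesis and Lemmas \ref{change} and \ref{vol}, $Q_\kappa^\vt-Q_\kappa^{\vt'}$ is in $L^p(M_S^\vt\cap M_S^{\vt'},\mu)$, with locally bounded norm.

{\bf Gluing.} Choose smooth functions $\psi_\vt:\R/\pi\Z\to[0,1]$, $\vt\in\Theta$, such that $\psi_\vt$ vanishes near $\vt$ and the sets $\{\psi_\vt\neq1\}$ are disjoint. Put
$$\Psi_\vt=\prod_j\psi_\vt(\arg z_j)\prod_{\{j,l\}}\psi_\vt\big(\arg(z_j-z_l)\big),\qquad\varphi_\vt=\frac{\Psi_\vt}{\sum_{\vt'}\Psi_{\vt'}}.$$
There are fewer than $|\Theta|$ angles in the product, so at each point at least one $\Psi_\vt$ equals $1$. Thus $(\varphi_\vt)$ is a smooth partition of unity, with $\varphi_\vt$ supported in $M_S^\vt$. By \eqref{logs} and Lemma \ref{r}, the functions $\cD\varphi_\vt$, $\cD^2\varphi_\vt$ and $\cY\varphi_\vt$ are bounded.

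Let $Q_\kappa=\sum_\vt\varphi_\vt Q_\kappa^\vt$. It has property 1. Moreover $Q_\kappa^\vt-Q_\kappa=\sum_{\vt'}\varphi_{\vt'}(Q_\kappa^\vt-Q_\kappa^{\vt'})$ is locally bounded in $L^p(M_S^\vt,\mu)$. Using $L_\kappa Q_\kappa^\vt=0$ and $\sum\varphi_\vt=1$, we find
$$L_\kappa Q_\kappa=\sum_\vt\Big((L_\kappa\varphi_\vt)(Q_\kappa^\vt-Q_\kappa)+\kappa\,\cD\varphi_\vt\,\cD(Q_\kappa^\vt-Q_\kappa)\Big)=F_\kappa+\cD G_\kappa,$$
where
$$F_\kappa=\sum_\vt(L_\kappa\varphi_\vt-\kappa\cD^2\varphi_\vt)(Q_\kappa^\vt-Q_\kappa),\qquad G_\kappa=\kappa\sum_\vt\cD\varphi_\vt\,(Q_\kappa^\vt-Q_\kappa).$$
These functions satisfy the hypotheses of Lemma \ref{exist}. We obtain a holomorphic map $\kappa\mapsto v_\kappa\in L^p(\mu)$ such that
$$u_\kappa=Q_\kappa-v_\kappa$$
solves $L_\kappa u_\kappa=0$.

{\bf Identification on the real axis.} Fix $\kappa\in U\cap\R$. We show that $u_\kappa=P_\kappa^S$ a.e. Let
$$w=P_\kappa^S-Q_\kappa=\sum_\vt\varphi_\vt\hat P_\kappa^{S,\vt}.$$
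By \eqref{prod}, $\hat P_\kappa^{S,\vt}(z)$ is the expectation of $\prod_j(1-\rho_j^\vt)$ applied to the unit mass at the class of $\gamma$. This random vector vanishes if $\gamma$ misses one of the slits. The slit $\sigma_j^\vt$ lies within distance $y_j$ of $x_j$. By scaling and reflection,
$$\|w(z)\|_{\ell^1}\leq2^N\min_j\P\big(\dist(1,\gamma)\leq y_j/|x_j|\big).$$
Since $\gamma$ a.s. misses the point $1$, the right side tends to $0$ with $\min_jy_j/|z_j|$. Let $\delta>0$. The set $\{|w|>\delta\}\subset M_S$ lies over a set of the kind considered in Lemma \ref{vol}.2, and has at most $2^N/\delta$ points in each fiber. Hence $\mu(|w|>\delta)<\infty$.

Let $d$ be the real or the imaginary part of $P_\kappa^S-u_\kappa=w+v_\kappa$. Then $L_\kappa d=0$, and $d$ is smooth by Lemma \ref{pde}. Take a smooth convex function $\Phi$ on $\R$ which vanishes exactly on $[-2\delta,2\delta]$ and satisfies $0\leq\Phi(s)\leq|s|$. Then
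$$L_\kappa\Phi(d)=\frac\kappa2\Phi''(d)(\cD d)^2\geq0,\qquad\Phi(d)\leq2|v_\kappa|+2^N\ind_{|w|>\delta}.$$
So $\Phi(d)\in L^p(\mu)$, and Lemma \ref{liou} shows that $\Phi(d)=0$. As $\delta$ is arbitrary, $d=0$.

{\bf Smoothness and summability.} Let $V$ be a box and $\chi\in C_c^\infty(V)$. Regard $V$ as a subset of a flat torus. Let $f_{\alpha,n}(\kappa)$, $n\in\Z^{2|S|}$, be the Fourier coefficients of $\chi\,u_\kappa(\cdot,\alpha)$. They are holomorphic on $U$. They are bounded uniformly in $(\alpha,n)$ and locally uniformly in $\kappa$, because $Q_\kappa$ has property 1 and $v_\kappa$ is locally bounded in $L^p(\mu)$.

For $\kappa\in[1,2]$, the previous step and Lemmas \ref{pde} and \ref{tail} show that $f_{\alpha,n}(\kappa)$ decays faster than any power of $1+|\alpha|+|n|$. If $|\alpha|=\infty$, it vanishes on $[1,2]$, hence on $U$. By Lemma \ref{two}, the decay holds locally uniformly on $U$. The number of classes with $|\alpha|\leq l$ is polynomial in $l$, so for every $m$ the series
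$$\sum_{\alpha,n}(1+|n|)^m|f_{\alpha,n}(\kappa)|$$
converges locally uniformly on $U$. Therefore $u_\kappa$ has a smooth version with property 1. For real $\kappa$ this version is $P^S_\kappa$, and we take it as the extension.

Finally, $\hat P_\kappa^{S,\vt}=P_\kappa^S-Q_\kappa^\vt=(Q_\kappa-Q_\kappa^\vt)-v_\kappa$, which gives property 2.
\end{proof}

By Lemma \ref{union}, each point of $\Omega$ belongs to a set $U$ of the above type. The intersection of two such sets is convex and contains $[1,2]$, so the corresponding extensions agree there. Consistency, dilation invariance and the differential equation all pass from $(0,8)$ to $\Omega$ by the identity theorem. This proves the main result.

\begin{Thm}\label{main}
For every finite set $S$ and every $z\in X_S$, the law $P_\kappa^S(z)$ of the homotopy class of chordal $\SLE_\kappa$, $0<\kappa<8$, extends uniquely to a holomorphic map
$$\Omega=\Big\{\kappa\neq0:\ |\kappa|<8,\ \Re\Big(\kappa+\frac{64}\kappa\Big)>16\Big\}\longrightarrow\ell^1(\Pi(z)).$$
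For each $\kappa\in\Omega$, the complex measures $P_\kappa^S(z)$ have total mass $1$. They are consistent, dilation invariant and smooth in $z$, and they satisfy
$$\Big(\frac\kappa2\Big(\sum_j\partial_{x_j}\Big)^2+\sum_j\Big(\frac2{z_j}\partial_{z_j}+\frac2{\bar z_j}\partial_{\bar z_j}\Big)\Big)P_\kappa^S=0 .$$
\end{Thm}

\section{Some consequences}

We first describe the object obtained for nonreal $\kappa$, and then return to the real axis.

\subsection{Complex SLE}

\begin{Def}
For $\kappa\in\Omega$, chordal $\SLE_\kappa$ in $(\H,0,\infty)$ is the consistent family $(P_\kappa^S(z))$. It defines a finitely additive complex measure of mass $1$ on the cylinder sets of the projective limit of the $\Pi(z)$.
\end{Def}

By dilation invariance, the definition carries over by conformal maps to any simply connected domain with two marked prime ends. The equation of Theorem \ref{main} is the infinitesimal form of the domain Markov property. Together with a decay condition, it characterizes the family at each fixed $\kappa$, without reference to real parameters.

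\begin{Prop}
Let $\kappa\in\Omega\cap\Omega_p$ and $\vt\in[\pi/3,2\pi/3]$. Then $(P_\kappa^S)$ is the only family $(u^S)$ of smooth, dilation invariant solutions of $A_\kappa u^S=0$ such that $u^\varnothing=1$ and
$$\hat u^{S,\vt}\in L^p(\varpi_S^\eps\nu)\qquad\text{for all }S\neq\varnothing\text{ and }\eps>0 .$$
\end{Prop}

\begin{proof}
In Proposition \ref{induct}, $\eps$ can be taken arbitrarily small and $\Theta$ can be chosen to contain $\vt$. Since $\varpi_S\leq1$, the family $(P_\kappa^S)$ has the stated properties. Conversely, suppose that $u^T=P_\kappa^T$ for all $T\subsetneq S$. Then $u^S-P_\kappa^S=\hat u^{S,\vt}-\hat P_\kappa^{S,\vt}$ a.e. This solution is in $L^p(\mu)$, so it vanishes by Lemma \ref{liou}.
\end{proof}

Two families of parameters were mentioned in the introduction.
\begin{itemize}
\item If $\kappa=4e^{i\phi}$, then $\cc=13-12\cos\phi$ and $\Re(\kappa+64/\kappa)=20\cos\phi$. Thus $\SLE_\kappa$ is defined, for two conjugate values of $\kappa$, at each central charge $\cc\in(1,17/5)$.
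\item If $4/\kappa=1+i\tau$ with $\tau$ real, then $-2\cos(4\pi/\kappa)=2\cosh(\pi\tau)$. Here $|\kappa|\leq4$ and $\Re(\kappa+64/\kappa)=16+\kappa_1>16$. Thus $\SLE_\kappa$ is defined at the parameters attached in \cite{GRZ,HTMS} to the Potts model, for every $Q>4$, and to the $O(n)$ model, for every $n>2$.
\end{itemize}

\begin{Rem}
The norms $\|P_\kappa^S(z)\|_{\ell^1}$ cannot be bounded uniformly in $S$, $z$ and $\kappa$ in a complex neighbourhood of a point of $(0,4)$. Indeed, the sides of a countable dense set of points determine a simple trace. By Cauchy's estimates, such a bound would make the law of the trace continuous in total variation. But the trace has dimension $1+\kappa/8$ (\cite{Bef}), so these laws are mutually singular.
\end{Rem}

\subsection{Across $\kappa=4$}

On the real axis, no topological observable detects the passage from simple to self-touching curves.

\begin{Cor}
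Let $z\in X_S$, $\kappa\in(0,8)$ and $0<\varrho<\dist(\kappa,\partial\Omega)$. There is $C$ such that, for all $n\geq0$ and all bounded functions $f$ on $\Pi(z)$,
$$\Big|\frac{d^n}{d\kappa^n}\E f([\gamma])\Big|\leq C\,n!\,\varrho^{-n}\|f\|_\infty .$$
At $\kappa=4$, the Taylor series has radius of convergence larger than $\sqrt5$, for any number of punctures.
\end{Cor}

\begin{proof}
The bound is Cauchy's estimate. On $\partial\Omega$ we have $|\kappa|^2(16-\kappa_1)=64\kappa_1$. With $s=16-\kappa_1$, this gives $|\kappa-4|^2=8s+1024/s-176\geq128\sqrt2-176>5$.
\end{proof}

Consequently, an identity between finitely many such expectations, polynomial with coefficients holomorphic on $\Omega$, needs to be checked on one interval of $\kappa$ only. Reversibility is an example. For $\alpha\in\Pi(z)$, let $\alpha^*\in\Pi(-1/z)$ be its image under $\zeta\mapsto-1/\zeta$, run backwards. Zhan's theorem (\cite{Zhan}) gives $P_\kappa^S(z,\alpha)=P_\kappa^S(-1/z,\alpha^*)$ for $\kappa\leq4$. The identity therefore holds for all $\kappa\in\Omega$: complex $\SLE$ is reversible. For $4<\kappa<8$, this derives the theorem of Miller and Sheffield (\cite{MS}), at the level of homotopy classes, from the case of simple curves.

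We do not expect $\Omega$ to be maximal. The predictions for loop models (\cite{NR}) suggest a meromorphic continuation to $\Re\cc<13$, that is, to $\Re\kappa>0$. This, and the analogue of Theorem \ref{main} for conformal loop ensembles, are not established here.

\end{document}
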